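\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\HD}{H^p_{\mathrm{Dunkl}}}
\newcommand{\HH}{\mathbb H^p_{\mathrm{Dunkl}}}
\newcommand{\HC}[1]{H^p_{\mathrm{CW},#1}}

\begin{document}

\title[Atoms for Dunkl Hardy spaces]{Coifman--Weiss-type atoms for $H^p$ spaces\\
in the Dunkl setting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuba\'nski and Hejna-\L y\.zwa have shown that, for $0<p\le1$, the Hardy
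space defined by the square function of the Dunkl heat semigroup is generated
by atoms with Euclidean supports and vanishing polynomial moments. A short
proof of their theorem is given, for all root systems and nonnegative
multiplicities, and for both $L^2$ and $L^\infty$ atoms. The main step, the
splitting of a function supported in the orbit of a ball, is reduced to one
identity for smooth partitions of unity on a lattice. The mutual position of
the balls in the orbit plays no role. No earlier result on Hardy spaces or tent
spaces is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a root system $\mathcal R$ in $\RN$, with reflection group $G$, and a
multiplicity function $k\ge0$. They determine a measure $dw$ of homogeneous
dimension $\mathbf N$, the Dunkl Laplacian $\Delta_k$, and the heat semigroup
$H_t=e^{t\Delta_k}$. Throughout the paper,
\[
 0<p\le1,\qquad \gamma=\mathbf N\Big(\frac1p-1\Big),\qquad
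 s=\lfloor\gamma\rfloor,\qquad Q_t=t^2\Delta_kH_{t^2}.
\]
We write $\|\cdot\|_q$ for the quasi-norm of $L^q(dw)$. Functions act as
distributions by $\langle f,\varphi\rangle=\int f\varphi\,dw$.

\begin{definition}
The square function of $f\in L^2(dw)$ is
\[
 Sf(\x)=\Big(\int_0^\infty\!\!\int_{\|\x-\y\|<t}|Q_tf(\y)|^2\,
 \frac{dw(\y)}{w(B(\x,t))}\,\frac{dt}{t}\Big)^{1/2}.
\]
Completing $\HH=\{f\in L^2(dw):\|Sf\|_p<\infty\}$ in the quasi-norm $\|Sf\|_p$
gives the Hardy space $\HD$.
\end{definition}

Let $\mathcal P_s$ consist of the complex polynomials of degree at most $s$. We
say that $h$ has \emph{vanishing moments} if $\int hP\,dw=0$ for all
$P\in\mathcal P_s$.

\begin{definition}[cf.~\cite{CW}]
Let $q\in\{2,\infty\}$. A $(\mathrm{CW},p,q)$-atom is a function $a$ which is
zero outside a Euclidean ball $B$, has vanishing moments, and satisfies
$\|a\|_q\le w(B)^{1/q-1/p}$. The space $\HC{q}$ is formed by the sums
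$f=\sum_j\lambda_ja_j$ in $\mathcal S'(\RN)$, where the $a_j$ are such atoms and
$(\lambda_j)\in\ell^p$. The quasi-norm $\|f\|_{\HC{q}}$ is the infimum of
$(\sum_j|\lambda_j|^p)^{1/p}$ over these representations.
\end{definition}

Our aim is a simpler proof of the following theorem of Dziuba\'nski and
Hejna-\L y\.zwa \cite[Theorem~1.4]{DHL}.

\begin{theorem}\label{thm:main}
Let $0<p\le1$. Cauchy sequences in $\HH$ converge in $\mathcal S'(\RN)$, and
passing to the limit embeds $\HD$ injectively in $\mathcal S'(\RN)$. With this
identification,
\[
 \HD=\HC{2}=\HC{\infty},
\]
and the three quasi-norms are equivalent.
\end{theorem}

\begin{remark}
The proof uses only that the integer $s$ satisfies $s+1>\gamma$. The theorem
therefore holds with vanishing moments of any fixed order
$s\ge\lfloor\gamma\rfloor$.
\end{remark}

The difficulty is that the square function produces \emph{operator atoms}
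$g=\Delta_k^Mb$, which live on the whole orbit of a ball. In \cite{DHL} a graph
on the orbit is built at each scale. Its connected components are isolated by
specially constructed cutoffs, and polynomial corrections are carried along as
the components merge.

We show that nothing has to be isolated. Let $\{\theta_I\}$ and $\{\theta_J\}$
be the standard smooth partitions of unity on two lattices of cubes, and let
$\Pi_I$ be the orthogonal projection onto polynomials on $I$. Then
\begin{equation}\label{eq:idea}
 \sum_I\Pi_I(\theta_Ig)-\sum_J\Pi_J(\theta_Jg)
 =\sum_{I,J}(\Pi_I-\Pi_J)(\theta_I\theta_Jg).
\end{equation}
Every term on the right is a multiple of an atom, however the cubes cut the
support of $g$. This removes the graphs, the adapted cutoffs, and the separate
proof that operator atoms have vanishing moments. The resulting expansion of
$g$ may be infinite, whereas the one in \cite{DHL} is finite, but the theorem
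does not need finiteness. The proof in \cite{DHL} also quotes from \cite{DHL0}
the operator atomic decomposition and the embedding of $\HD$ in $\mathcal S'$.
Here both are proved, in Section~\ref{sec:proof}. Apart from elementary
formulas, we quote three facts of Dunkl theory, stated as (F1)--(F3) below.

The case $p=1$ goes back to \cite{ADH,DH}, and the range
$\mathbf N/(\mathbf N+1)<p\le1$ is treated in \cite{Bui1}; see also
\cite{THHLL}. After \cite{DHL}, Bui \cite{Bui2} decomposed Dunkl Besov and
Triebel--Lizorkin spaces into smooth atoms on Euclidean cubes, also by a
transfer from operator atoms. To deduce Theorem~\ref{thm:main} from that result
one must still identify $\dot F^0_{p,2}$ with $\HD$ and regroup the smooth atoms
into Hardy space atoms. We do not use it, and we have not compared its transfer
step with ours.

The individual tools are not new. The route through operator atoms, the
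telescoping of polynomial projections, and the estimate of localized moments by
moving $\Delta_k^M$ onto a cutoff come from \cite{DHL}. Multiplying two
consecutive partitions of unity, as in \eqref{eq:idea}, is borrowed from the
classical atomic decomposition of $H^p(\RN)$, where it is applied to Whitney
partitions \cite[Chapter~III, \S2]{Stein}. Proposition~\ref{prop:decomp} follows
the tent space method of \cite{CMS,HLMMY,DHL0}, with a Vitali covering as in
\cite{AK}. The lemmas of Section~\ref{sec:aux} and
Proposition~\ref{prop:square} are standard and also appear in \cite{DHL}.
Proposition~\ref{prop:bounded} is a dyadic form of the level set argument of
\cite{Coifman}, used in place of the recursion in \cite{DHL}.

Sections~\ref{sec:dunkl} and~\ref{sec:aux} contain the preliminaries. Operator
atoms are split in Section~\ref{sec:operator}. The first equality of
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the second in
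Section~\ref{sec:bounded}.

\section{Dunkl analysis}\label{sec:dunkl}

Constants in $\lesssim$ and $\asymp$ depend only on $N,\mathcal R,k,p,s$, on
orders of differentiation, and on fixed auxiliary functions. Balls are open.
Cubes are half-open with sides parallel to the axes, and $\ell(I)$ is the side
length of $I$. Concentric dilates are denoted by $\lambda B$ and $\lambda I$. We
put $\|\nabla^n\varphi\|_\infty=\max_{|\beta|=n}\|\partial^\beta\varphi\|_\infty$.

\subsection{The measure and the Dunkl operators}
For this material see \cite{Dunkl,ADH}. Roots are normalized by
$\|\alpha\|^2=2$, so $G$ is generated by the reflections
$\sigma_\alpha\x=\x-\langle\x,\alpha\rangle\alpha$. The measure
$dw=\prod_{\alpha\in\mathcal R}|\langle\x,\alpha\rangle|^{k(\alpha)}d\x$ is
$G$-invariant, and $\mathbf N=N+\sum_{\alpha\in\mathcal R}k(\alpha)$. From
$w(B(\x,r))\asymp r^N\prod_\alpha(|\langle\x,\alpha\rangle|+r)^{k(\alpha)}$ we get
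\begin{equation}\label{eq:growth}
 w(B(\x,r))\gtrsim r^{\mathbf N},\qquad
 w(\lambda B)\lesssim\lambda^{\mathbf N}w(B)\quad(\lambda\ge1).
\end{equation}
In particular, $dw$ is doubling. Let $\mathcal O(E)=\bigcup_{\sigma\in G}\sigma(E)$,
so that $w(\mathcal O(B))\le|G|\,w(B)$. The orbit distance
$d(\x,\y)=\min_{\sigma\in G}\|\sigma\x-\y\|$ satisfies the triangle inequality.

The Dunkl Laplacian is $\Delta_k=\sum_{j=1}^NT_j^2$, where
\[
 T_j\varphi(\x)=\partial_j\varphi(\x)+\sum_{\alpha\in\mathcal R}
 \frac{k(\alpha)}2\,\alpha_j\,
 \frac{\varphi(\x)-\varphi(\sigma_\alpha\x)}{\langle\x,\alpha\rangle}.
\]
The last quotient equals
$\int_0^1(\partial_\alpha\varphi)(\x-u\langle\x,\alpha\rangle\alpha)\,du$.
Differentiating under the integral gives
$\|\nabla^nT_j\varphi\|_\infty\lesssim\|\nabla^{n+1}\varphi\|_\infty$. Clearly
also $\supp T_j\varphi\subseteq\mathcal O(\supp\varphi)$. By iteration, for
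$\varphi\in C_c^\infty(\RN)$,
\begin{equation}\label{eq:Delta}
 \|\Delta_k^M\varphi\|_\infty\lesssim\|\nabla^{2M}\varphi\|_\infty,\qquad
 \supp\Delta_k^M\varphi\subseteq\mathcal O(\supp\varphi).
\end{equation}

\subsection{The Dunkl transform and the heat kernel}
We use the following published facts.

\smallskip
\noindent\textbf{(F1)} (\cite{dJ}; see \cite[Section~3]{ADH}.) The Dunkl
transform $\mathcal F$ is unitary on $L^2(dw)$, preserves $\mathcal S(\RN)$, and
turns $\Delta_k$ into multiplication by $-\|\xi\|^2$. It maps real radial
functions to real radial functions, and
$\varepsilon^{-\mathbf N}\psi(\cdot/\varepsilon)$ to
$\mathcal F\psi(\varepsilon\,\cdot)$. The value $\mathcal F\psi(0)$ is a positive
multiple of $\int\psi\,dw$.

\smallskip
Consequently, for bounded $m$, the operators
$m(t\sqrt{-\Delta_k})=\mathcal F^{-1}m(t\|\cdot\|)\mathcal F$ satisfy
\begin{equation}\label{eq:plancherel}
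 \int_0^\infty\big\|m(t\sqrt{-\Delta_k})f\big\|_2^2\,\frac{dt}t
 =\|f\|_2^2\int_0^\infty|m(u)|^2\,\frac{du}u .
\end{equation}
With Fubini's theorem and doubling, this gives $\|Sf\|_2\lesssim\|f\|_2$.

\smallskip
\noindent\textbf{(F2)} (\cite{Rosler}; see \cite[Section~3]{ADH}.) If
$\psi\in C_c^\infty(B(0,1))$ is radial and $\mathcal F\psi(\xi)=m(\|\xi\|)$, then
the integral kernel of $m(t\sqrt{-\Delta_k})$ vanishes for $d(\x,\y)\ge t$.

\smallskip
\noindent\textbf{(F3)} (\cite[Section~4]{ADH}.) Let $h_u$ be the kernel of $H_u$.
For each multi-index $\beta$ there is $c>0$ such that the kernel
$Q_t(\y,\z)=t^2\partial_uh_u(\y,\z)|_{u=t^2}$ of $Q_t$ satisfies
\[
 |\partial_{\z}^\beta Q_t(\y,\z)|\lesssim
 \frac{t^{-|\beta|}}{w(B(\z,t))}\,e^{-c\,d(\y,\z)^2/t^2}.
\]
Since $d(\y,\z)\ge\|\z\|-\|\y\|$, it follows that
$Q_t(\y,\cdot)\in\mathcal S(\RN)$.

\section{Auxiliary estimates}\label{sec:aux}

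\subsection{Polynomial projections}

\begin{lemma}\label{lem:poly}
If $I$ is a cube and $P\in\mathcal P_s$, then
\[
 \sup_I|\partial^\beta P|\lesssim\ell(I)^{-|\beta|}\sup_I|P|,\qquad
 \sup_I|P|\lesssim w(I)^{-1/2}\|P\chi_I\|_2 .
\]
\end{lemma}

\begin{proof}
The first bound holds on the unit cube because $\dim\mathcal P_s<\infty$, and in
general by translation and dilation. It implies that $|P|\ge\frac12\sup_I|P|$ on
a subcube $I'$ with $\ell(I')\asymp\ell(I)$. By doubling $w(I')\asymp w(I)$,
which gives the second bound.
\end{proof}

Let $\Pi_I$ be the orthogonal projection of $L^2(dw)$ onto
$\{P\chi_I:P\in\mathcal P_s\}$. Then $h\chi_I-\Pi_Ih$ has vanishing moments, and
\begin{equation}\label{eq:proj}
 \|h\chi_I-\Pi_Ih\|_2\le\|h\chi_I\|_2,\qquad
 \|\Pi_Ih\|_\infty\lesssim w(I)^{-1/2}\|h\chi_I\|_2 .
\end{equation}

\subsection{Atomic series}
Let $q\in\{2,\infty\}$. A cube $I$ lies in a ball of comparable measure. Hence a
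function $h\in L^q(dw)$ which is zero outside $I$ and has vanishing moments is a
multiple of an atom, and
\begin{equation}\label{eq:single}
 \|h\|_{\HC{q}}\lesssim w(I)^{1/p-1/q}\|h\|_q .
\end{equation}

\begin{lemma}\label{lem:series}
The space $\HC{q}$ is complete and embeds continuously in $\mathcal S'(\RN)$. If
$\sum_j\|f_j\|_{\HC{q}}^p<\infty$, then $\sum_jf_j$ converges unconditionally in
$\mathcal S'(\RN)$, and
$\|\sum_jf_j\|_{\HC{q}}^p\le\sum_j\|f_j\|_{\HC{q}}^p$.
\end{lemma}

\begin{proof}
An atom $a$ on a ball $B$ of radius $r$ has
$\|a\|_1\le w(B)^{1-1/p}\lesssim r^{-\gamma}$. We may subtract from
$\varphi\in\mathcal S(\RN)$ its Taylor polynomial of degree $s$ at the center of
$B$, so
\[
 |\langle a,\varphi\rangle|\lesssim
 r^{-\gamma}\min\big\{\|\varphi\|_\infty,\
 r^{s+1}\|\nabla^{s+1}\varphi\|_\infty\big\}
 \le\|\varphi\|_\infty+\|\nabla^{s+1}\varphi\|_\infty .
\]
As $\sum|\lambda_j|\le(\sum|\lambda_j|^p)^{1/p}$, the embedding is continuous,
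and atomic series converge absolutely on every test function. Nearly optimal
representations of the $f_j$ can therefore be merged into one, in any order.
This proves the last assertion. Applied to the tails of the series, it gives
completeness.
\end{proof}

\section{Operator atoms and smooth partitions of unity}\label{sec:operator}

Fix an integer $M$ with $2M>\gamma$. The following notion includes the
$(p,2,M,\Delta_k)$-atoms of \cite{DHL0,DHL}.

\begin{definition}
A function $g$ is an \emph{operator atom} for a ball $B$ of radius $r$ if there
is a function $b$, zero outside $\mathcal O(B)$, such that
$\langle g,\varphi\rangle=\langle b,\Delta_k^M\varphi\rangle$ for all
$\varphi\in C_c^\infty(\RN)$, and
\[
 \|g\|_2\le w(B)^{1/2-1/p},\qquad \|b\|_2\le r^{2M}w(B)^{1/2-1/p}.
\]
\end{definition}

By \eqref{eq:Delta}, such a function $g$ is zero almost everywhere outside
$\mathcal O(B)$, and
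\begin{equation}\label{eq:test}
 |\langle g,\varphi\rangle|\le\|b\|_1\|\Delta_k^M\varphi\|_\infty
 \lesssim r^{2M}w(B)^{1-1/p}\|\nabla^{2M}\varphi\|_\infty,
 \qquad\varphi\in C_c^\infty(\RN).
\end{equation}

\begin{theorem}\label{thm:split}
Every operator atom $g$ satisfies $\|g\|_{\HC{2}}\lesssim1$.
\end{theorem}

\begin{proof}
Fix a nonnegative $\theta\in C_c^\infty((-1,1)^N)$ with
$\sum_{\nu\in\mathbb Z^N}\theta(\cdot-\nu)=1$. For $j\ge0$, let $\mathcal I_j$
consist of those cubes $I=2^jr(\nu+[-1,1)^N)$, $\nu\in\mathbb Z^N$, which meet
$\mathcal O(B)$, and put $\theta_I(\x)=\theta(\x/(2^jr)-\nu)$. The set
$\mathcal O(B)$ is a union of at most $|G|$ balls of radius $r$, and $dw$ is
doubling and $G$-invariant. Hence
\[
 \sum_{I\in\mathcal I_j}\theta_Ig=g,\qquad \#\mathcal I_j\le4^N|G|,\qquad
 w(I)\asymp w(2^jB)\quad(I\in\mathcal I_j).
\]
Set $g_j=\sum_{I\in\mathcal I_j}\Pi_I(\theta_Ig)$. By linearity,
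\begin{align}
 g-g_0&=\sum_{I\in\mathcal I_0}\big(\theta_Ig-\Pi_I(\theta_Ig)\big),
 \label{eq:first}\\
 g_j-g_{j+1}&=\sum_{I\in\mathcal I_j}\sum_{J\in\mathcal I_{j+1}}
 (\Pi_I-\Pi_J)(\theta_I\theta_Jg).\label{eq:key}
\end{align}
Applying \eqref{eq:proj} and \eqref{eq:single} to each term of
\eqref{eq:first}, we get $\|g-g_0\|_{\HC{2}}\lesssim1$.

Consider a nonzero term of \eqref{eq:key}. Then $I$ meets $J$, so the term is
zero outside $I\cup J\subseteq2J$. It has vanishing moments: since
$\theta_I\theta_Jg$ is zero outside $I\cap J$, both projections have the same
moments as $\theta_I\theta_Jg$.

To bound its size, let $K\in\{I,J\}$ and write
$\Pi_K(\theta_I\theta_Jg)=P\chi_K$. Leibniz's rule and Lemma~\ref{lem:poly} give
\[
 \|\nabla^{2M}(\theta_I\theta_J\overline P)\|_\infty
 \lesssim(2^jr)^{-2M}w(K)^{-1/2}\|P\chi_K\|_2 .
\]
Since $\|P\chi_K\|_2^2=\langle g,\theta_I\theta_J\overline P\rangle$, it follows
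from \eqref{eq:test} that
\begin{equation}\label{eq:size}
 \|\Pi_K(\theta_I\theta_Jg)\|_2\lesssim2^{-2Mj}\,w(B)^{1-1/p}\,w(2^jB)^{-1/2}.
\end{equation}
The sum \eqref{eq:key} has boundedly many terms, so \eqref{eq:single} and
\eqref{eq:growth} yield
\[
 \|g_j-g_{j+1}\|_{\HC{2}}
 \lesssim2^{-2Mj}\Big(\frac{w(2^jB)}{w(B)}\Big)^{1/p-1}
 \lesssim2^{-j(2M-\gamma)}.
\]
Finally, $g_j=\sum_{I,J}\Pi_I(\theta_I\theta_Jg)\to0$ in $L^2(dw)$ by
\eqref{eq:size}. Thus $g=(g-g_0)+\sum_{j\ge0}(g_j-g_{j+1})$, and
Lemma~\ref{lem:series} finishes the proof.
\end{proof}

\section{Proof of the characterization by
\texorpdfstring{$(\mathrm{CW},p,2)$}{(CW,p,2)}-atoms}\label{sec:proof}

On $\RN\times(0,\infty)$ we use the measure $d\mu=dw(\y)\,dt/t$. The tent over a
ball $B$ is $\widehat B=\{(\y,t):B(\y,t)\subseteq B\}$.

\begin{proposition}\label{prop:decomp}
If $f\in\HH$, then $\|f\|_{\HC{2}}\lesssim\|Sf\|_p$.
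\end{proposition}

\begin{proof}
Put $F(\y,t)=Q_tf(\y)$. By \eqref{eq:plancherel}, $F\in L^2(\mu)$.

\emph{Step 1: functions on tents give operator atoms.}
Choose real $\psi$ and $m$ as in (F2) such that
\[
 \int_0^\infty(-u^2)^{M+1}e^{-u^2}m(u)\,\frac{du}u=1 .
\]
To do so, start with $m(0)\ne0$, dilate $\psi$ so that $m(u)$ becomes
$m(\varepsilon u)$ with $\varepsilon$ small enough to make the integral nonzero,
and multiply by a constant. Let $\Phi_t=m(t\sqrt{-\Delta_k})$. For
$A\in L^2(\mu)$ define, weakly in $L^2(dw)$,
\[
 \pi A=\int_0^\infty(t^2\Delta_k)^M\Phi_tA(\cdot,t)\,\frac{dt}t .
\]
Duality and \eqref{eq:plancherel} give $\|\pi A\|_2\lesssim\|A\|_{L^2(\mu)}$.
Taking Dunkl transforms shows that $\pi F=f$.

Suppose that $A$ is zero outside $\widehat B$, where $B$ has radius $r$. Then
$\langle\pi A,\varphi\rangle=\langle b,\Delta_k^M\varphi\rangle$ for
$\varphi\in C_c^\infty(\RN)$, where
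\[
 b=\int_0^rt^{2M}\Phi_tA(\cdot,t)\,\frac{dt}t .
\]
By (F2), $b$ is zero outside $\mathcal O(B)$. The $\Phi_t$ are uniformly bounded
on $L^2(dw)$, so $\|b\|_2\lesssim r^{2M}\|A\|_{L^2(\mu)}$ by the Cauchy--Schwarz
inequality. Thus $\pi A$ is a multiple of an operator atom, and
Theorem~\ref{thm:split} gives
\begin{equation}\label{eq:tent}
 \|\pi A\|_{\HC{2}}\lesssim w(B)^{1/p-1/2}\|A\|_{L^2(\mu)} .
\end{equation}

\emph{Step 2: cutting $F$ into functions on tents.}
For $n\in\mathbb Z$ let
\[
 U_n=\{Sf>2^n\},\qquad
 W_n=\big\{(\y,t):w(B(\y,t)\cap U_n)>\tfrac12w(B(\y,t))\big\}.
\]
The sets $W_n$ are open and decreasing. Their intersection is empty, because
$w(U_n)\to0$ as $n\to\infty$. For every ball $B$, Fubini's theorem and doubling
give
\begin{equation}\label{eq:energy}
\begin{split}
 \int_{\widehat B\setminus W_n}|F|^2\,d\mu
 &\le2\int_{\widehat B}|F(\y,t)|^2\,
 \frac{w(B(\y,t)\setminus U_n)}{w(B(\y,t))}\,d\mu\\
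 &\lesssim\int_{B\setminus U_n}(Sf)^2\,dw\le4^nw(B).
\end{split}
\end{equation}
Letting $n\to-\infty$, we see that $F=0$ almost everywhere outside
$\bigcup_nW_n$.

The balls $B(\y,t)$ with $(\y,t)\in W_n$ have measure less than
$2w(U_n)<\infty$, so their radii are bounded by \eqref{eq:growth}. Vitali's
covering lemma selects a countable disjoint subfamily such that each ball of the
family lies in the fivefold dilate of a selected ball. Call these dilates
$B_{n,i}$. Each selected ball has more than half of its measure in $U_n$, so
\[
 W_n\subseteq\bigcup_i\widehat{B_{n,i}},\qquad
 \sum_iw(B_{n,i})\lesssim w(U_n).
\]
Partition $W_n\setminus W_{n+1}$ into measurable sets
$E_{n,i}\subseteq\widehat{B_{n,i}}$, and put $A_{n,i}=F\chi_{E_{n,i}}$. Then
$F=\sum_{n,i}A_{n,i}$ in $L^2(\mu)$, and hence $f=\sum_{n,i}\pi A_{n,i}$ in
$L^2(dw)$. By \eqref{eq:energy} at level $n+1$, we have
$\|A_{n,i}\|_{L^2(\mu)}\lesssim2^nw(B_{n,i})^{1/2}$. Now \eqref{eq:tent} and
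Lemma~\ref{lem:series} yield
\[
 \|f\|_{\HC{2}}^p\lesssim\sum_{n,i}2^{np}w(B_{n,i})
 \lesssim\sum_n2^{np}w(U_n)\lesssim\|Sf\|_p^p .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:square}
Every $(\mathrm{CW},p,2)$-atom $a$ satisfies $\|Sa\|_p\lesssim1$.
\end{proposition}

\begin{proof}
Let $B=B(\x_0,r)$ be the ball of $a$. H\"older's inequality and the $L^2$ bound
for $S$ give
$\int_{\mathcal O(2B)}(Sa)^p\,dw\lesssim\|a\|_2^p\,w(B)^{1-p/2}\le1$.

Let $\rho=d(\x,\x_0)\ge2r$, $\|\x-\y\|<t$, and $\z\in B$. Then
$\rho\le t+d(\y,\z)+\rho/2$, so $1+\rho/t\lesssim1+d(\y,\z)/t$. Also
$w(B(\x_0,\rho))\lesssim(1+\rho/t)^{\mathbf N}w(B(\z,t))$ by \eqref{eq:growth}.
Hence (F3) gives, for $|\beta|=s+1$,
\[
 |\partial_{\z}^\beta Q_t(\y,\z)|
 \lesssim\frac{t^{-s-1}(1+\rho/t)^{-\mathbf N-s-2}}{w(B(\z,t))}
 \lesssim\frac{t\,(t+\rho)^{-s-2}}{w(B(\x_0,\rho))}.
\]
Subtracting from $Q_t(\y,\cdot)$ its Taylor polynomial of degree $s$ at $\x_0$,
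we bound $|Q_ta(\y)|$ by a constant times $r^{s+1}\|a\|_1$ times the last
expression. Since $\int_0^\infty t\,(t+\rho)^{-2s-4}\,dt\asymp\rho^{-2s-2}$, we
obtain
\[
 Sa(\x)\lesssim\Big(\frac r\rho\Big)^{s+1}\frac{w(B)^{1-1/p}}{w(B(\x_0,\rho))}.
\]
For $j\ge1$, the integral of $(Sa)^p$ over
$\mathcal O(2^{j+1}B)\setminus\mathcal O(2^jB)$ is therefore at most a constant
times
\[
 2^{-j(s+1)p}\Big(\frac{w(2^jB)}{w(B)}\Big)^{1-p}\lesssim2^{-jp(s+1-\gamma)}.
\]
These bounds are summable because $s+1>\gamma$.
\end{proof}

\begin{theorem}\label{thm:two}
Passing to the limit in $\mathcal S'(\RN)$ defines an isomorphism of $\HD$ onto
$\HC{2}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:series}, the inclusion
$\HH\subseteq\HC{2}$ extends to a bounded linear map $\iota:\HD\to\HC{2}$. It
sends the class of a Cauchy sequence $(f_n)$ to the limit of $f_n$ in
$\mathcal S'(\RN)$.

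Suppose that this limit is zero. Then
$Q_tf_l(\y)=\langle f_l,Q_t(\y,\cdot)\rangle\to0$ for all $(\y,t)$. Two
applications of Fatou's lemma give
\[
 \|Sf_n\|_p\le\liminf_{l\to\infty}\|S(f_n-f_l)\|_p ,
\]
and the right side tends to zero as $n\to\infty$. Thus $\iota$ is injective.

Let $f=\sum_j\lambda_ja_j$ be an atomic representation of $f\in\HC{2}$.
Sublinearity of $S$ and Proposition~\ref{prop:square} give
$\|S(\sum_{j=l}^n\lambda_ja_j)\|_p^p\lesssim\sum_{j=l}^n|\lambda_j|^p$. The
partial sums therefore define an element of $\HD$ of quasi-norm
$\lesssim(\sum_j|\lambda_j|^p)^{1/p}$, which $\iota$ maps to $f$. So $\iota$ is
onto and its inverse is bounded.
\end{proof}

\section{Passage to
\texorpdfstring{$(\mathrm{CW},p,\infty)$}{(CW,p,infinity)}-atoms}
\label{sec:bounded}

\begin{proposition}\label{prop:bounded}
Every $(\mathrm{CW},p,2)$-atom $a$ satisfies $\|a\|_{\HC{\infty}}\lesssim1$.
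\end{proposition}

\begin{proof}
Let $B$ be the ball of $a$, let $I\supseteq B$ be a cube with
$w(I)\asymp w(B)$, and put $h=w(B)^{1/p}a$. Then $\|h\|_2^2\le w(I)$, and we must
show that $\|h\|_{\HC{\infty}}^p\lesssim w(I)$.

Let $\mathcal D_0=\{I\}$. For $n\ge1$, let $\mathcal D_n$ consist of the maximal
dyadic subcubes $J$ of $I$ with $\|h\chi_J\|_2^2>4^nw(J)$. These are proper
subcubes, and each lies in a cube of $\mathcal D_{n-1}$. Let $\Omega_n$ be the
union of the cubes of $\mathcal D_n$. For all $n\ge0$ and $J\in\mathcal D_n$,
\[
 w(\Omega_n)\le4^{-n}w(I),\qquad \|h\chi_J\|_2^2\lesssim4^nw(J),\qquad
 |h|\le2^n\ \text{ a.e. outside }\Omega_n .
\]
For $n\ge1$ these follow, respectively, from disjointness, from maximality and
doubling, and from the differentiation theorem. For $n=0$ they are immediate.

Set $v_n=\sum_{J\in\mathcal D_n}(h\chi_J-\Pi_Jh)$. Then $v_0=h$, and
\eqref{eq:proj} gives
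\[
 \|h-v_n\|_\infty\lesssim2^n,\qquad \|v_n\|_2\le\|h\chi_{\Omega_n}\|_2\to0 .
\]
Therefore
\[
 h=\sum_{n\ge0}\sum_{J\in\mathcal D_n}(v_n-v_{n+1})\chi_J
 \qquad\text{in }L^2(dw).
\]
The term $(v_n-v_{n+1})\chi_J$ is bounded by a constant times $2^n$. It has
vanishing moments, because it is $h\chi_J-\Pi_Jh$ minus the sum of the functions
$h\chi_{J'}-\Pi_{J'}h$ over the cubes $J'\in\mathcal D_{n+1}$ contained in $J$.
By \eqref{eq:single} and Lemma~\ref{lem:series},
\[
 \|h\|_{\HC{\infty}}^p\lesssim\sum_{n\ge0}2^{np}w(\Omega_n)
 \le w(I)\sum_{n\ge0}2^{n(p-2)}\lesssim w(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:two} provides the embedding in $\mathcal S'(\RN)$ and the
equality $\HD=\HC{2}$, with equivalent quasi-norms. A
$(\mathrm{CW},p,\infty)$-atom is a $(\mathrm{CW},p,2)$-atom, so
$\|f\|_{\HC{2}}\le\|f\|_{\HC{\infty}}$. Conversely, Proposition~\ref{prop:bounded}
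and Lemma~\ref{lem:series}, applied to an atomic representation of
$f\in\HC{2}$, give $\|f\|_{\HC{\infty}}\lesssim\|f\|_{\HC{2}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Amenta and M. Kemppainen,
\emph{Non-uniformly local tent spaces}, arXiv:1309.5758.

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski, and A. Hejna,
\emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$
in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418;
arXiv:1802.06607.

\bibitem{Bui1} T. A. Bui,
\emph{Harmonic analysis in Dunkl settings}, arXiv:2412.01067.

\bibitem{Bui2} T. A. Bui,
\emph{A self-dual Dunkl wavelet frame and Besov--Triebel--Lizorkin spaces},
arXiv:2610.27391.

\bibitem{Coifman} R. R. Coifman,
\emph{A real variable characterization of $H^p$},
Studia Math. 51 (1974), 269--274.

\bibitem{CMS} R. R. Coifman, Y. Meyer, and E. M. Stein,
\emph{Some new function spaces and their applications to harmonic analysis},
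J. Funct. Anal. 62 (1985), 304--335.

\bibitem{CW} R. R. Coifman and G. Weiss,
\emph{Extensions of Hardy spaces and their use in analysis},
Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{Dunkl} C. F. Dunkl,
\emph{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DH} J. Dziuba\'nski and A. Hejna,
\emph{Remark on atomic decompositions for Hardy space $H^1$ in the rational
Dunkl setting}, arXiv:1803.10302.

\bibitem{DHL0} J. Dziuba\'nski and A. Hejna-\L y\.zwa,
\emph{H\"ormander's multiplier theorem on $H^p$-spaces in the rational Dunkl
setting}, arXiv:2603.20555.

\bibitem{DHL} J. Dziuba\'nski and A. Hejna-\L y\.zwa,
\emph{$H^p$ spaces in the Dunkl setting meet Coifman--Weiss--type atoms},
arXiv:2609.17070.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea, and L. Yan,
\emph{Hardy spaces associated to non-negative self-adjoint operators satisfying
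Davies--Gaffney estimates}, Mem. Amer. Math. Soc. 214 (2011), no.~1007.

\bibitem{dJ} M. F. E. de Jeu,
\emph{The Dunkl transform}, Invent. Math. 113 (1993), 147--162.

\bibitem{Rosler} M. R\"osler,
\emph{A positive radial product formula for the Dunkl kernel},
Trans. Amer. Math. Soc. 355 (2003), 2413--2438.

\bibitem{Stein} E. M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals}, Princeton University Press, 1993.

\bibitem{THHLL} C. Tan, Y. Han, Y. Han, M.-Y. Lee, and J. Li,
\emph{Singular integral operators, $T1$ theorem, Littlewood--Paley theory and
Hardy spaces in Dunkl setting}, arXiv:2204.01886.

\end{thebibliography}

\end{document}
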